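\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tip}{tip}

\begin{document}

\title[Conjugacy on the Sierpi\'nski carpet is complete]{Conjugacy of homeomorphisms of the Sierpi\'nski carpet is a complete orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
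We show that every orbit equivalence relation of a Polish group action is Borel reducible to conjugacy of homeomorphisms of the Sierpi\'nski carpet. The same holds within every nonempty open set of homeomorphisms of the carpet, and for every one-dimensional Peano continuum without local cut points.
\end{abstract}

\maketitle

\section{Introduction}

For a compact metrizable space $K$, let $\H(K)$ be the Polish group of its homeomorphisms, with the topology of uniform convergence. Elements $f,f'\in\H(K)$ are {\bf conjugate}, written $f\approx f'$, if $f'=kfk^{-1}$ for some $k\in\H(K)$. We are interested in how hard it is to classify the elements of $\H(K)$ up to conjugacy, and in how the answer depends on $K$.

Such questions are measured on the following scale. An equivalence relation $R$ on a standard Borel space is {\bf Borel reducible} to another one, $R'$, if some Borel map $\varphi$ satisfies $xRy\iff\varphi(x)R'\varphi(y)$. The relations that reduce to isomorphism of countable graphs are {\bf classifiable by countable structures}. Among the orbit equivalence relations of Borel actions of Polish groups there are some to which all the others reduce \cite{BK}. These are called {\bf complete}. Examples are linear isometry of separable Banach spaces \cite{Mel} and homeomorphism of compact metrizable spaces \cite{Zie}. Since $\approx$ is itself an orbit equivalence relation, completeness is the largest complexity it can have. It is known that $(\H(K),\approx)$ is:
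\begin{enumerate}
\item Borel bireducible with graph isomorphism, if $K$ is the Cantor set \cite{CG} or the interval \cite{Hjo};
\item not classifiable by countable structures, if $K$ is the square \cite[Theorem 4.17]{Hjo};
\item not classifiable by countable structures, if $K$ is the Sierpi\'nski carpet $\cS$ \cite{KP};
\item complete, if $K$ is the Hilbert cube \cite{BV}.
\end{enumerate}
More recently, conjugacy of minimal homeomorphisms was shown not to be classifiable by countable structures on the torus \cite{Peng}, and to be complete when the phase space is allowed to vary \cite{DDSWY}. The completeness proofs in \cite{BV,DDSWY} place an arbitrary compactum inside the phase space, which is therefore infinite-dimensional.

Result (3), due to Kulshreshtha and Panagiotopoulos, is the starting point of this paper. It is proved by reducing one particular Borel equivalence relation to conjugacy, and so it does not decide whether conjugacy on $\H(\cS)$ is Borel, or whether it lies above graph isomorphism. We determine the exact complexity.

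\begin{theorem}\label{T:main}
$(\H(\cS),\approx)$ is a complete orbit equivalence relation. In fact, every orbit equivalence relation of a Polish group action is Borel reducible to the restriction of $\approx$ to any given nonempty open subset of $\H(\cS)$.
\end{theorem}

The first assertion holds for a whole class of spaces. A {\bf Peano curve} is a one-dimensional locally connected metrizable continuum, and a {\bf local cut point} is a point that disconnects some connected open set.

\begin{theorem}\label{T:curves}
If $K$ is a Peano curve without local cut points, for instance the Menger curve, then $(\H(K),\approx)$ is a complete orbit equivalence relation.
\end{theorem}

By (1), the hypothesis on local cut points cannot be dropped. The theorems show that conjugacy on the carpet is not Borel, and that it is exactly as hard as conjugacy on the Hilbert cube. They also bear on the search, proposed in \cite{KP}, for obstructions to classification by actions of $\H(K)$ with $\dim K\leq 1$: there is no such obstruction for orbit equivalence relations.

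The proof reduces isometry of Banach spaces to conjugacy. Present each space as a quotient of $\ell_1$. An isometry then lifts to a permutation of the basis, composed with an infinite product of small elementary operators. Convergence of such products follows from a growth condition on word lengths in a sequence of free groups. Because trees are planar, word length can be displayed as vertical displacement in a strip. Continuity then forces the displacements in a sequence of narrowing strips to tend to zero. This last device comes from \cite{Hjo,KP}. We also borrow the coding of points by open subsets of the acting group \cite{BK}, back-and-forth arguments with vanishing errors as in \cite[Proposition 1]{Zie}, and the construction of carpets by blowing up points \cite{AO,BO}. Other completions of free groups have been used to obtain surjectively universal Polish groups \cite{Ding} and complete orbit equivalence relations \cite{DLP}.

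The homeomorphisms we construct are not transitive. We do not determine the complexity of conjugacy for transitive homeomorphisms of $\cS$.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$, $\D$ for the closed unit disc, and $\T$ for its boundary. A family of sets is {\bf null} if, for each $\eps>0$, only finitely many members have diameter greater than $\eps$. We will use the following elementary test:
\begin{itemize}
\item[(LC)] A nondegenerate continuum is locally connected and has no local cut points if and only if each point $x$ has arbitrarily small neighborhoods $N$ with $N\setminus\{x\}$ connected.
\end{itemize}

\subsection{Carpets}
A {\bf carpet} is a space homeomorphic to $\cS$. Its {\bf peripheral circles} are its non-separating simple closed curves.

\begin{theorem}[\cite{Why}]\label{T:why}
\leavevmode
\begin{enumerate}
\item The carpets in $S^2$ are the sets obtained by removing the interiors of a null sequence of pairwise disjoint closed topological discs with dense union. The peripheral circles are the boundaries of these discs.
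\item Every planar Peano curve without local cut points is a carpet.
\item Every homeomorphism between peripheral circles of two carpets extends to a homeomorphism between the carpets.
\end{enumerate}
\end{theorem}

We call the removed discs {\bf holes}. A carpet $X\subseteq\R^2$ has an outer peripheral circle, which we call its {\bf rim}. A {\bf patch} of $X$ is a set $X\cap\Delta$, where $\Delta\subseteq\R^2$ is a closed topological disc whose boundary lies in $X$ and misses all peripheral circles. A patch is a carpet with rim $\partial\Delta$, and this rim is its frontier in $X$. Homeomorphisms of $X$ extend to $S^2$, so the image of a patch is again a patch, provided that it misses the rim of $X$.

By Moore's theorem \cite{Moo}, collapsing holes to points produces a sphere. There, arcs and simple closed curves can be chosen to avoid the countably many collapsed holes. In particular, every point of $X$ that is on no peripheral circle has arbitrarily small patches as neighborhoods.

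\begin{lemma}\label{L:annulus}
Let $Z,Z'$ be patches of a carpet $X\subseteq\R^2$. Let $\varphi$ be an orientation-preserving homeomorphism of the rim of $X$, and let $\psi\colon Z\to Z'$ be a homeomorphism that maps rim to rim, preserving orientation. Then $\varphi\cup\psi$ extends to a homeomorphism of $X$.
\end{lemma}

\begin{proof}
Using Moore's theorem, join the rims of $X$ and $Z$ by two disjoint arcs that run through the annulus between them and miss its holes. Do the same for $Z'$, taking as endpoints the images of the previous ones. In each case the arcs cut the part of $X$ in the annulus into two carpets. Extend $\varphi\cup\psi$ over the arcs. By the assumption on orientations, the resulting map matches the rims of these carpets. Now apply Theorem \ref{T:why}(3) twice.
\end{proof}

\subsection{Blow-ups}
Let $P\subseteq\R^2$ be a closed rectangle or round disc, and let $Q$ be a countable dense subset of its interior. Put $\dir_q(z)=(z-q)/|z-q|$. For a compact metrizable space $Y\supseteq\T$, consider the compact space
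\[
P[Y]=\{(z,(y_q)_{q\in Q})\in P\times Y^Q : y_q=\dir_q(z)\text{ whenever }q\neq z\}.
\]
The fiber of the projection $P[Y]\to P$ over $q\in Q$ is a copy $Y_q$ of $Y$, containing a copy $\T_q$ of $\T$. These fibers form a null family, and all other fibers are points. The circle lying over $\partial P$ is the {\bf rim} of $P[Y]$.

A homeomorphism $g$ of $P$ is {\bf conical} at $q$ if there is an orientation-preserving $g_q\in\H(\T)$ such that
\[
\dir_{g(q)}(g(z))-g_q(\dir_q(z))\to0\quad\text{as }z\to q.
\]
This holds whenever $g(q+\zeta)=g(q)+L(\zeta)+o(|\zeta|)$ for an orientation-preserving, positively homogeneous homeomorphism $L$ of $\R^2$.

\begin{lemma}\label{L:blow}
\leavevmode
\begin{enumerate}
\item Every neighborhood in $P[Y]$ of a point of $P[\T]$ contains infinitely many $Y_q$.
\item If $Y=\T$, or if $Y\subseteq\D$ is a carpet with rim $\T$, then $P[Y]$ is a carpet. Its peripheral circles are its rim and the boundaries of the bounded holes of the $Y_q$, where $\D$ counts as the hole of $\T$.
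\item Let $g\in\H(P)$ satisfy $g(Q)=Q$ and be conical at each $q\in Q$. Let $\widehat g_q\in\H(Y)$ extend $g_q$. Then $g$ lifts to a homeomorphism of $P[Y]$ that maps each $Y_q$ onto $Y_{g(q)}$ by $\widehat g_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A basic neighborhood of $(z,(y_q))\in P[\T]$ restricts $z$ and finitely many coordinates $y_q$. It contains all fibers over some nonempty open subset of $P$. Indeed, take a small neighborhood of $z$ or, if the coordinate $y_z$ is restricted, a small thin sector at $z$ in the direction $y_z$.

(2) We argue as in \cite{BO}. Attach a disc to $P[\D]$ along the rim. Keeping only finitely many coordinates $y_q$ at a time exhibits the resulting space as an inverse limit of $2$-spheres, in which each bonding map collapses one disc. Such maps are uniform limits of homeomorphisms, so the inverse limit is a sphere by Brown's theorem \cite{Bro}. We obtain $P[Y]$ from this sphere by removing the interiors of the attached disc and of the holes of the $Y_q$. These discs are disjoint and form a null family, whose union is dense by (1). So Theorem \ref{T:why}(1) applies.

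(3) The lift is a bijection. Its $g(q)$-th coordinate is $\dir_{g(q)}(g(z))$ on the open set $z\neq q$, and $\widehat g_q(y_q)$ on the closed set $z=q$. Suppose that points with $z_i\ne q$ converge to a point with $z=q$. Then $\dir_q(z_i)\to y_q$, so $\dir_{g(q)}(g(z_i))\to g_q(y_q)$. Thus the lift is continuous, and by compactness it is a homeomorphism.
\end{proof}

\section{The outline of the proof}

Let $\SB$ be the standard Borel space of separable real Banach spaces, that is, of closed subspaces of $C[0,1]$ with the Effros Borel structure. Write $E\cong E'$ for linear isometry. By Melleray's theorem \cite{Mel}, every orbit equivalence relation of a Polish group action is Borel reducible to $(\SB,\cong)$. It therefore suffices to reduce $(\SB,\cong)$ to conjugacy. We do so using two lemmas, which are proved in Sections \ref{S:code} and \ref{S:fill}.

\subsection{Two lemmas}
The first lemma is the heart of the argument. It codes Banach spaces by colorings of a fixed countable subset of the plane.

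\begin{lemma}\label{L:code}
There are a rectangle $P$, a countable dense subset $Q$ of its interior, and a Borel map $E\mapsto\chi_E$ from $\SB$ to $\N^Q$ with the following properties.
\begin{enumerate}
\item If $E\cong E'$, then there is an orientation-preserving $g\in\H(P)$, conical at every point of $Q$, with $g(Q)=Q$ and $\chi_{E'}\circ g=\chi_E$ on $Q$.
\item If some $g\in\H(P)$ satisfies $g(Q)=Q$ and $\chi_{E'}\circ g=\chi_E$ on $Q$, then $E\cong E'$.
\end{enumerate}
\end{lemma}

The second lemma turns colors into dynamics. A {\bf filling} is a continuum $Y\supseteq\T$ in which $Y\setminus\T$ is connected and dense, together with homeomorphisms $d_n\in\H(Y)$, $n\in\N$, such that:
\begin{itemize}
\item[(F1)] $d_n$ fixes $\T$ pointwise, and the set of points moved by $d_n$ has exactly $n$ components;
\item[(F2)] every orientation-preserving homeomorphism of $\T$ extends to a homeomorphism of $Y$ that commutes with all the $d_n$.
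\end{itemize}

\begin{lemma}\label{L:fill}
\leavevmode
\begin{enumerate}
\item For each irrational $\alpha\in(0,1)$ there is a filling $Y\subseteq\D$ which is a carpet with rim $\T$, such that every component of the set of points moved by $d_n$ contains an invariant peripheral circle on which $d_n$ is conjugate to the rotation by $2\pi\alpha$.
\item There is a filling $Y$ for which $P[Y]$ is homeomorphic to the Menger curve.
\end{enumerate}
\end{lemma}

\subsection{The Borel reduction}
Take $P,Q,\chi_E$ from Lemma \ref{L:code}. Fix a filling $Y$, and put $X=P[Y]$ and $X_0=P[\T]$. Define $f_E\in\H(X)$ by
\[
f_E\big(z,(y_q)\big)=\big(z,(d_{\chi_E(q)}(y_q))\big).
\]
This map fixes $X_0$ pointwise. It depends continuously on $\chi_E$, so $E\mapsto f_E$ is Borel. We call the components of the set of points moved by $f_E$ its {\bf cores}. The sets $Y_q\setminus\T_q$ are open and connected, and they partition $X\setminus X_0$. Together with Lemma \ref{L:blow}(1), this gives:
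\begin{itemize}
\item[($*$)] $X_0$ is the set of points all of whose neighborhoods meet infinitely many cores. The components of $X\setminus X_0$ are the sets $Y_q\setminus\T_q$. Their union is dense in $X$, and $Y_q\setminus\T_q$ contains exactly $\chi_E(q)$ cores.
\end{itemize}

\begin{proposition}\label{P:red}
\leavevmode
\begin{enumerate}
\item If $E\cong E'$, then $f_E$ and $f_{E'}$ are conjugate by a homeomorphism that maps the rim of $X$ to itself, preserving orientation.
\item If some $k\in\H(X)$ carries the cores of $f_E$ onto the cores of $f_{E'}$, then $E\cong E'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $g$ from Lemma \ref{L:code}(1), extend each $g_q$ by (F2), and lift $g$ by Lemma \ref{L:blow}(3). The extensions commute with the $d_n$ and $\chi_{E'}(g(q))=\chi_E(q)$, so the lift conjugates $f_E$ to $f_{E'}$.

(2) By ($*$), the map $k$ preserves $X_0$ and sends each $Y_q\setminus\T_q$ onto some $Y_{q'}\setminus\T_{q'}$ with $\chi_{E'}(q')=\chi_E(q)$. Taking closures gives $k(Y_q)=Y_{q'}$. Thus $k$ permutes the fibers of the quotient map $X\to P$, and it induces a homeomorphism of $P$ to which Lemma \ref{L:code}(2) applies.
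\end{proof}

\begin{proof}[Proof of Theorem \ref{T:curves}]
Suppose first that $K$ has no nonempty planar open subset. Anderson's theorem \cite[Theorem XII]{And} says that such a Peano curve without local cut points is the Menger curve. The result then follows from Lemma \ref{L:fill}(2) and Proposition \ref{P:red}.

Now let $O\subseteq K$ be nonempty, open and planar. By Bing's brick partitioning theorem \cite{Bing}, a Peano continuum has finite families of arbitrarily small, connected, uniformly locally connected open sets with dense union. Choose such a set $U$ with $\overline U\subseteq O$. Given $x\in\overline U$ and $\eps>0$, uniform local connectedness shows that all points of $U$ close enough to $x$ lie in one component $V$ of $U\cap B(x,\eps)$. Then $\overline V$ is a neighborhood of $x$ in $\overline U$. Since $V$ is open and connected in $K$, the set $V\setminus\{x\}$ is connected, and hence so is $\overline V\setminus\{x\}$. By (LC) and Theorem \ref{T:why}(2), $\overline U$ is a carpet. Let $Z\subseteq U$ be one of its patches. The frontier of $Z$ in $K$ is its rim.

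Take $Y$ from Lemma \ref{L:fill}(1). By Lemma \ref{L:blow}(2) and Theorem \ref{T:why}(3), we may identify $X$ with a patch of $Z$, rim to rim. Extend each $f_E$ to $K$ by the identity. If $E\cong E'$, then by Lemma \ref{L:annulus} the conjugacy from Proposition \ref{P:red}(1) extends to a homeomorphism of $Z$ that fixes the rim of $Z$ pointwise. It then extends to $K$ by the identity.

Conversely, a conjugacy in $\H(K)$ from $f_E$ to $f_{E'}$ carries cores onto cores. By ($*$) it preserves $X_0$. It also preserves $X$, which is the closure of the union of those components of $K\setminus X_0$ that contain cores. So Proposition \ref{P:red}(2) gives $E\cong E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal U\subseteq\H(\cS)$ be open and let $f\in\mathcal U$. We first perturb $f$ to create a periodic patch.

The standard carpet $\cS$ is covered by $8^n$ squares of side $3^{-n}$, each of which meets $\cS$ in a similar copy of $\cS$. Choose $n$ so large that $kf\in\mathcal U$ whenever $k\in\H(\cS)$ is supported in one of these squares. By the Baire category theorem, some $f$-orbit avoids all peripheral circles and the boundaries of the squares. This orbit visits some square $\Sigma$ at two different times. Hence it contains a point $x$, and there is $m\geq1$, such that $x,f^m(x)\in\operatorname{int}\Sigma$ and $f^i(x)\notin\Sigma$ for $0<i<m$. Choose a patch $Z$ around $x$ such that $Z$ and $f^m(Z)$ lie in $\operatorname{int}\Sigma$, while $f^i(Z)\cap\Sigma=\varnothing$ for $0<i<m$.

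Let $r\in\H(Z)$ be either the identity or a copy of a reflection of $\cS$, chosen so that $rf^{-m}\colon f^m(Z)\to Z$ maps rim to rim preserving orientation. Lemma \ref{L:annulus}, applied in $\cS\cap\Sigma$, extends $rf^{-m}$ to some $k_0\in\H(\cS)$ supported in $\Sigma$. Put $f_1=k_0f$. Then $f_1^m=r$ on $Z$, and the sets $f_1^i(Z)$, $0\leq i<m$, are pairwise disjoint. If $r$ is a reflection, replace $Z$ by a smaller patch disjoint from its image under $r$, and replace $m$ by $2m$. In either case the sets $f_1^i(Z)$, $0\le i<m$, are now pairwise disjoint, and $f_1^m$ is the identity on $Z$.

There are only countably many peripheral circles. So we can choose an irrational $\alpha$ such that $f_1^m$ is not conjugate to the rotation by $2\pi\alpha$ on any invariant one. Take the corresponding $Y$ from Lemma \ref{L:fill}(1), identify $X$ with a patch of $Z$, and extend $f_E$ by the identity. Put
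\[
F_E=f_Ef_1.
\]
Then $F_E\in\mathcal U$, because $f_Ek_0$ is supported in $\Sigma$. We show that the Borel map $E\mapsto F_E$ is a reduction.

If $E\cong E'$, then as in the previous proof $f_E$ and $f_{E'}$ are conjugate on $Z$ by some $k$ that fixes the rim of $Z$ pointwise. Extend $k$ by $f_1^ikf_1^{-i}$ on $f_1^i(Z)$, and by the identity elsewhere. The extension commutes with $f_1$, so it conjugates $F_E$ to $F_{E'}$.

Conversely, let $k$ conjugate $F_E$ to $F_{E'}$. The map $F_E^m$ equals $f_1^if_Ef_1^{-i}$ on $f_1^i(Z)$ for $0\le i<m$, and equals $f_1^m$ elsewhere. Consider those components of the set of points moved by $F_E^m$ that contain an invariant peripheral circle on which $F_E^m$ is conjugate to the rotation by $2\pi\alpha$. By the choice of $\alpha$, they are exactly the images of the cores of $f_E$ under the maps $f_1^i$. Hence $k$ carries these sets onto the corresponding sets for $E'$. As in the previous proof, ($*$) shows that $k$ preserves $\bigcup_i f_1^i(X_0)$ and then $\bigcup_i f_1^i(X)$. The $m$ components of the latter set are permuted cyclically by $F_{E'}$. After composing $k$ with a power of $F_{E'}$, we may therefore assume that $k(X)=X$. Proposition \ref{P:red}(2) now gives $E\cong E'$.
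\end{proof}

\section{Proof of Lemma \ref{L:code}}\label{S:code}

We translate isometry into a combinatorial relation, express this relation on a countable linear order, and then draw the order in a rectangle.

\subsection{Slowly growing words}
Let $A$ be a countable dense linear order without endpoints, and let $(e_a)_{a\in A}$ be the unit vector basis of $\ell_1(A)$. For $l\in\N$ and distinct $a,c\in A$, introduce a {\bf letter} $s^l_{a,c}$ of {\bf level} $l$. Let $F_l$ be the free group on the letters of level at most $l$, with word length $|\cdot|$, and let $F=\bigcup_lF_l$. Deleting the letters of level greater than $l$ defines a homomorphism $w\mapsto w_l$ onto $F_l$, which does not increase length. We regard $F$ as a subgroup of the inverse limit $\widehat F=\varprojlim F_l$, and put
\[
W=\{w\in\widehat F: |w_l|/l^2\to0\},\qquad \|w\|=\sup_l |w_l|/l^2 .
\]
Then $W$ is a group containing $F$, and $\|\cdot\|$ is symmetric and subadditive on $W$. Every $w\in W$ is approximated by elements of $F$, since
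\begin{equation}\label{E:dense}
\|w_k^{-1}w\|\leq 2\sup_{l>k}|w_l|/l^2\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}
A permutation $\sigma$ of $A$ acts on all these groups by $s^l_{a,c}\mapsto s^l_{\sigma a,\sigma c}$, preserving lengths. It acts on $\ell_1(A)$ by $e_a\mapsto e_{\sigma a}$.

Put $\eps_l=8^{-l^2}$. Let $\rho(s^l_{a,c})$ be the operator on $\ell_1(A)$ that sends $e_a$ to $e_a+\eps_le_c$ and fixes the other basis vectors. This operator and its inverse are at distance $\eps_l$ from the identity, and so have norm at most $2$. Extend $\rho$ to a homomorphism on $F$. Deleting the letters of level $l$ from $w_l$ one at a time, we see that
\[
\|\rho(w_l)-\rho(w_{l-1})\|\leq |w_l|\,2^{|w_l|}\eps_l\leq2^{-l}\qquad\text{whenever }|w_l|\leq l^2,
\]
where $w_0=1$. Therefore $\rho(w)=\lim_l\rho(w_l)$ exists in operator norm for every $w\in W$. This defines a homomorphism from $W$ to the group of invertible operators, and $\rho(\sigma(w))=\sigma\rho(w)\sigma^{-1}$. If $\|u\|<1/k^2$, then $u_k=1$, and the same estimate gives $\|\rho(u)-I\|\leq2^{-k}$. Thus
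\begin{equation}\label{E:cont}
\rho(u)\to I\quad\text{as }\|u\|\to0.
\end{equation}

The Kuratowski--Ryll-Nardzewski theorem provides Borel maps selecting a dense sequence in the closed unit ball of each $E\in\SB$. Partition $A$ into infinitely many dense sets, and assign the $n$-th selected vector to all points of the $n$-th set. We obtain vectors $\xi^E_a$, Borel in $E$, such that $\{\xi^E_a:a\in I\}$ is dense in the unit ball for every nonempty open interval $I$ of $A$. Define
\[
\Phi_E\colon\ell_1(A)\to E,\quad \Phi_E(e_a)=\xi_a^E,\qquad\text{and}\qquad p_E(v)=\|\Phi_Ev\|.
\]
The operator $\Phi_E$ has dense range. So if $p_{E'}\circ T=p_E$ for some invertible operator $T$, then $\Phi_Ev\mapsto\Phi_{E'}Tv$ extends to a linear isometry from $E$ onto $E'$. The first claim is a strong converse.

\begin{claim}\label{C:lift}
If $E\cong E'$, then there are an increasing permutation $\sigma$ of $A$ and $\gamma\in W$ such that $p_{E'}\circ\rho(\gamma)\sigma=p_E$.
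\end{claim}

\begin{proof}
Let $\theta\colon E\to E'$ be a surjective linear isometry, and partition $\N$ into infinite sets $L_1,L_2,\dots$. By back and forth, construct an increasing permutation $\sigma$ of $A$, adding at step $k$ one pair $b_k=\sigma(a_k)$ with
\[
\|\theta\xi^E_{a_k}-\xi^{E'}_{b_k}\|<\eps_{\min L_k}.
\]
Next we choose a letter $s_l$ of level $l$ for each $l$. Writing $\Psi_l=\Phi_{E'}\rho(s_1\cdots s_l)$, we maintain for all $k$ the condition
\begin{equation}\label{E:ind}
\|\theta\xi^E_{a_k}-\Psi_le_{b_k}\|<\eps_{l'},\qquad\text{where }l'=\min\{i\in L_k:i>l\}.
\end{equation}
This holds for $l=0$. Suppose that it holds for $l-1$, and let $l\in L_k$. Then the vector $\eta=\eps_l^{-1}(\theta\xi^E_{a_k}-\Psi_{l-1}e_{b_k})$ lies in the unit ball. We have $\Psi_{l-1}e_c=\xi^{E'}_c$ for all but finitely many $c$, so we can find $c\neq b_k$ with $\Psi_{l-1}e_c$ as close to $\eta$ as we wish. Put $s_l=s^l_{b_k,c}$. Then $\Psi_le_{b_k}=\Psi_{l-1}e_{b_k}+\eps_l\Psi_{l-1}e_c$, and the images of the other basis vectors do not change. A close enough choice therefore gives \eqref{E:ind}.

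The words $\gamma_l=s_1\cdots s_l$ define an element $\gamma\in W$. Letting $l\to\infty$ in \eqref{E:ind} gives $\Phi_{E'}\rho(\gamma)\sigma=\theta\Phi_E$.
\end{proof}

\subsection{Matchings}
Let $V\subseteq\ell_1(A)$ be the set of finitely supported rational vectors. Let $J$ be another countable dense linear order without endpoints. Assign to each $j\in J$ a triple $(w^j,v^j,i^j)\in F\times V\times\{0,1\}$, in such a way that every triple is assigned to a dense set of $j$. Put
\[
J_E=\{j\in J: i^j=1\text{ and }p_E(\rho(w^j)v^j)<1\}.
\]
The map $E\mapsto J_E$ is Borel.

A {\bf matching} is a triple $(\sigma,\gamma,\tau)$, where $\sigma$ and $\tau$ are permutations of $A$ and $J$ and $\gamma\in\widehat F$, such that $v^{\tau j}=\sigma v^j$ for all $j$, and the elements
\begin{equation}\label{E:u}
u^j=(w^{\tau j})^{-1}\gamma\,\sigma(w^j)
\end{equation}
satisfy
\begin{equation}\label{E:c0}
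|u^j_l|/l^2\to0\quad\text{as }(j,l)\to\infty\text{ in }J\times\N.
\end{equation}
Limits over countable index sets are always taken along the cofinite filter. Thus \eqref{E:c0} says that every $u^j$ belongs to $W$ and that $\|u^j\|\to0$. The matching is {\bf increasing} if $\sigma$ and $\tau$ are increasing.

\begin{claim}\label{C:match}
If $E\cong E'$, then some increasing matching satisfies $\tau(J_E)=J_{E'}$. Conversely, if any matching satisfies $\tau(J_E)=J_{E'}$, then $E\cong E'$.
\end{claim}

\begin{proof}
Suppose that $E\cong E'$, and take $\sigma,\gamma$ from Claim \ref{C:lift}. For $w\in W$ and $v\in V$ we have
\begin{equation}\label{E:equiv}
p_{E'}\big(\rho(\gamma\sigma(w))\,\sigma v\big)=p_E(\rho(w)v).
\end{equation}
We construct $\tau$ by back and forth. Suppose that at step $k$ we must define $\tau j$. By \eqref{E:dense}, we can choose $w'\in F$ with $\|w'^{-1}\gamma\sigma(w^j)\|<1/k$. If $j\in J_E$, then by \eqref{E:cont} and \eqref{E:equiv} we can also arrange that $p_{E'}(\rho(w')\sigma v^j)<1$. Let $\tau j$ be a point in the required interval of $J$ with triple $(w',\sigma v^j,i)$, where $i=1$ if $j\in J_E$ and $i=0$ otherwise.

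Suppose instead that we must define $\tau^{-1}j'$. Put $w^*=\sigma^{-1}(\gamma^{-1}w^{j'})$. For $w\in F$ we have $\|(w^{j'})^{-1}\gamma\sigma(w)\|=\|(w^*)^{-1}w\|$. So we can proceed in the same way, choosing $w\in F$ close to $w^*$ and applying \eqref{E:equiv} to $w^*$ and $\sigma^{-1}v^{j'}$. The result is the desired matching.

For the converse, note that $\gamma\in W$ by \eqref{E:u}, and put $T=\rho(\gamma)\sigma$. Let $v\in V$ satisfy $p_E(v)<1$. Infinitely many $j$ have the triple $(1,v,1)$, and all of them lie in $J_E$. For these $j$ we have $w^{\tau j}=\gamma(u^j)^{-1}$, so
\[
p_{E'}\big(\rho(\gamma)\rho((u^j)^{-1})\sigma v\big)<1.
\]
Letting $j\to\infty$ and using \eqref{E:cont}, we get $p_{E'}(Tv)\leq1$. By homogeneity and density, $p_{E'}\circ T\leq p_E$.

Similarly, let $v'\in V$ satisfy $p_{E'}(v')<1$, and consider those $j$ for which $\tau j$ has the triple $(1,v',1)$. They lie in $J_E$, and $\rho(w^j)v^j=T^{-1}\rho(u^j)v'$ tends to $T^{-1}v'$. Hence $p_E\circ T^{-1}\leq p_{E'}$. We conclude that $p_{E'}\circ T=p_E$, and so $E\cong E'$.
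\end{proof}

\subsection{A linear order}
Let $S_l$ consist of the letters of level at most $l$, their inverses, and one extra symbol $*$. Order $S_l$ by putting $*$ first and ordering the symbols $(s^k_{a,c})^{\pm1}$ lexicographically by $(k,a,c,\pm)$. Permutations of $A$ act on $S_l$, fixing $*$, and increasing permutations preserve this order.

We call the elements of $C_l=F_l\times S_l$ {\bf half-edges}. For $s\ne*$, the pair $(x,s)$ is the half based at $x$ of the edge from $x$ to $xs$ in the Cayley tree of $F_l$. The pair $(x,*)$ is an extra leg at $x$. Read cyclically, the order of $S_l$ arranges the half-edges based at each vertex in a circle.

Walking around the tree now defines a circular order on all of $C_l$. Precisely, given finitely many half-edges, take a finite subtree containing their base vertices, and add as legs those given half-edges that are not part of it. Draw this finite tree in the plane, respecting the circular orders at the vertices. Walk around it, and record each half-edge when the walk leaves its base vertex along it. Enlarging the finite tree only inserts new entries in the record, so the circular order is well defined. Two properties are immediate from the construction.
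\begin{itemize}
\item[(C1)] For $u\in F_l$ and increasing $\sigma$, the map $(x,s)\mapsto(u\sigma(x),\sigma s)$ preserves the circular order.
\item[(C2)] The two halves of an edge cut the circle into two arcs. Any other half-edge lies in one arc or the other according to the side of that edge on which its base vertex lies.
\end{itemize}
Cut the circle so that $o=(1,*)$ becomes the least element, and order $\Z\times C_l$ lexicographically. An automorphism $\varphi$ of the circular order lifts to the increasing bijection
\begin{equation}\label{E:lift}
(n,c)\mapsto(n+\delta(c),\varphi c),\qquad
\delta(c)=\begin{cases}1&\text{if }\varphi c<\varphi o,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $\varphi o=o$, then $\delta=0$. Otherwise $\delta(c)=1$ exactly when $c\geq\varphi^{-1}o$.

For $j\in J$ and $l\in\N$, define the {\bf block} $B_{j,l}=\{(j,l)\}\times\Z\times C_l$, ordered as above. Let $\Omega$ be the disjoint union of $A$, $J$ and all the blocks. We order $\Omega$ by putting $A$ first, followed, for $j\in J$ in increasing order, by the segments
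\[
B_{j,1}<B_{j,2}<\dots<j.
\]
A block element $\omega=(j,l,n,x,s)$ has {\bf level} $l$ and {\bf symbol} $s$. Reading $*$ as $1$, we set
\[
\pos(\omega)=w^j_lx,\qquad\tip(\omega)=w^j_lxs,\qquad\kappa(\omega)=l^2+|n|,\qquad\lambda(\omega)=|x|/\kappa(\omega).
\]

An increasing matching {\bf induces} an increasing permutation $h$ of $\Omega$. It acts as $\sigma$ on $A$ and as $\tau$ on $J$. It maps $B_{j,l}$ onto $B_{\tau j,l}$ by the lift \eqref{E:lift} of $(x,s)\mapsto(u^j_l\sigma(x),\sigma s)$. By \eqref{E:u}, if $\omega$ has level $l$ and symbol $s$, then
\begin{equation}\label{E:pos}
h\omega\text{ has symbol }\sigma s\qquad\text{and}\qquad\pos(h\omega)=\gamma_l\,\sigma(\pos(\omega)).
\end{equation}
Consequently $h$ preserves each of the following relations on $\Omega$. We regard subsets of $\Omega$ as subsets of the diagonal.
\begin{itemize}
\item[(R1)] The sets $A$ and $J$. For each $l$, the set of elements of level $l$ with symbol $*$, and the sets of elements of level $l$ whose symbol has a prescribed level and sign.
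\item[(R2)] For each $r\in\Q$, the set of pairs $(j,a)$ with $v^j(a)=r$.
\item[(R3)] The set of pairs $(\omega,j)$ with $\omega\in\bigcup_lB_{j,l}$.
\item[(R4)] The set of pairs $(\omega,a)$ such that $a$ is the first lower index of the symbol of $\omega$, and the analogous set for the second lower index.
\item[(R5)] For $l\geq l'$, the set of pairs $(\omega,\omega')$ of levels $l,l'$ with $\tip(\omega)_{l'}=\pos(\omega')$.
\end{itemize}

\begin{claim}\label{C:hard}
Let $h$ be any permutation of $\Omega$ that maps each of these relations onto itself. Let $\sigma$ and $\tau$ be its restrictions to $A$ and $J$. Then $v^{\tau j}=\sigma v^j$ and $h(B_{j,l})=B_{\tau j,l}$ for all $j,l$, and \eqref{E:pos} holds for some $\gamma\in\widehat F$.
\end{claim}

\begin{proof}
Relations (R1)--(R4) give everything except the formula for $\pos$. Apply (R5) with $l'=l$ to an element $\omega$ with symbol $*$. It shows that, for $\omega'$ of level $l$, the value $\pos(h\omega')$ depends only on $\pos(\omega')$. Write $\pos(h\omega')=\varphi_l(\pos(\omega'))$. The same relation, applied to elements with symbol $s$, gives $\varphi_l(xs)=\varphi_l(x)\sigma(s)$. Hence $\varphi_l(x)=\gamma_l\sigma(x)$, where $\gamma_l=\varphi_l(1)$. Finally, (R5) with $l'<l$ shows that $\gamma_l$ projects to $\gamma_{l'}$.
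\end{proof}

\subsection{The rectangle}
Choose pairwise disjoint open intervals $I_\omega\subseteq(0,1)$, $\omega\in\Omega$, of total length $1$ and arranged in the order of $\Omega$. Let $m_\omega$ be the midpoint of $I_\omega$. Let $D$ be the set of points that lie in some $I_\omega$ and divide it in a rational ratio. An increasing permutation $h$ of $\Omega$ determines an increasing homeomorphism $\widehat h$ of $[0,1]$ that maps each $I_\omega$ affinely onto $I_{h\omega}$. It satisfies $\widehat h(D)=D$.

\begin{claim}\label{C:affine}
Let $h$ be induced by an increasing matching. There are continuous functions $\mu\colon[0,1]\to[\frac12,2]$ and $\nu\colon[0,1]\to\R$ such that:
\begin{enumerate}
\item $\mu(m_\omega)\lambda(\omega)+\nu(m_\omega)=\lambda(h\omega)$ for every block element $\omega$;
\item $\mu=1$ and $\nu=0$ on $I_j$ for every $j\in J$;
\item on each half of each $I_\omega$, both functions are affine, with rational values at the ends of that half.
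\end{enumerate}
\end{claim}

\begin{proof}
Fix a block $B_{j,l}$, and put $u=u^j_l$ and $x_0=\sigma^{-1}(u^{-1})$. For $\omega=(j,l,n,x,s)$ define
\[
\mu_\omega=\frac{\kappa(\omega)}{\kappa(h\omega)},\qquad
\nu_\omega=\frac{|u\sigma(x)|-|x|}{\kappa(h\omega)}.
\]
Then $\mu_\omega\lambda(\omega)+\nu_\omega=\lambda(h\omega)$. By \eqref{E:lift}, the positive integers $\kappa(\omega)$ and $\kappa(h\omega)$ differ by at most $1$, and they are equal if $u=1$. Hence $\mu_\omega\in[\frac12,2]$ and
\begin{equation}\label{E:bound}
|\mu_\omega-1|,\ |\nu_\omega|\ \leq\ |u|/\kappa(h\omega)\ \leq\ |u|/l^2 .
\end{equation}

Call $\omega$ {\bf exceptional} if its half-edge is $o$, or $(x_0,*)$, or a half of an edge on the geodesic from $1$ to $x_0$. There are finitely many exceptional elements for each $n$. So they form a sequence of order type $\Z$, unbounded in the block in both directions. Strictly between two consecutive exceptional elements, $n$ and $\delta$ are constant. So is
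\[
|u\sigma(x)|-|x|=\operatorname{dist}(x_0,x)-\operatorname{dist}(1,x).
\]
Indeed, this number depends only on the side on which $x$ lies of each edge of the geodesic, and (C2) applies. Thus $(\mu_\omega,\nu_\omega)$ is constant between consecutive exceptional elements.

Let $(\mu,\nu)$ take this constant value on the closed interval between the two corresponding exceptional intervals. If no element lies between them, this closed interval is a point, and we use the value attached to the left one. On an exceptional $I_\omega$, put $(\mu,\nu)(m_\omega)=(\mu_\omega,\nu_\omega)$ and interpolate affinely on each half. This defines continuous functions on the open interval spanned by the block. By \eqref{E:bound}, the functions $\mu-1$ and $\nu$ tend to $0$ at both ends of that interval, and are bounded on it by $|u^j_l|/l^2$.

Do this for every block, and put $\mu=1$ and $\nu=0$ elsewhere. By \eqref{E:c0}, $\mu-1$ and $\nu$ are uniformly convergent sums of continuous functions, one for each block. So they are continuous.
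\end{proof}

Let $P=[0,1]\times[0,3]$. Its lower part is the square $[0,1]^2$. For the points of its upper part we use the notation
\[
\langle r,t\rangle=\big(r,\,2+\tfrac2\pi\arctan t\big),\qquad r\in[0,1],\ t\in[-\infty,\infty].
\]
Put $Q=(D\times D)\cup\{\langle r,t\rangle:r\in D,\ t\in\Q\}$. To each increasing matching we associate the orientation-preserving homeomorphism $g$ of $P$ given on the two parts by
\begin{equation}\label{E:g}
g(r,r')=(\widehat h(r),\widehat h(r')),\qquad g\langle r,t\rangle=\langle\widehat h(r),\,\mu(r)t+\nu(r)\rangle .
\end{equation}
By Claim \ref{C:affine}(3), $\mu$ and $\nu$ are rational on $D$, so $g(Q)=Q$. Near a point of $Q$ in the lower part, $g$ is affine. Near a point of $Q$ in the upper part, $g$ is smooth on each closed side of the vertical line through that point. Its first-order part there has the form $(\zeta_1,\zeta_2)\mapsto(a\zeta_1,\,c_\pm\zeta_1+b\zeta_2)$, where $a,b>0$ and $\pm$ is the sign of $\zeta_1$. Hence $g$ is conical at every point of $Q$.

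Let $G$ be the group generated by all these homeomorphisms, and list its orbits in $Q$ as $O_1,O_2,\dots$. For $q\in O_i$ define
\[
\chi_E(q)=\begin{cases}2i+1&\text{if }q=(m_j,m_j)\text{ for some }j\in J_E,\\ 2i&\text{otherwise.}\end{cases}
\]
The orbits do not depend on $E$, so $E\mapsto\chi_E$ is Borel.

\begin{proof}[Proof of Lemma \ref{L:code}]
(1) If $E\cong E'$, then Claim \ref{C:match} provides an increasing matching with $\tau(J_E)=J_{E'}$. The associated homeomorphism \eqref{E:g} is as required.

(2) Let $g\in\H(P)$ satisfy $g(Q)=Q$ and $\chi_{E'}\circ g=\chi_E$. Then $g$ maps each $O_i$ onto itself. It therefore preserves every $G$-invariant subset of $Q$, and also the closure of such a subset. Each of the subsets used below is invariant under the generators \eqref{E:g}, and hence under $G$.

Let $M$ be the closure of $\{m_\omega:\omega\in\Omega\}$. It is totally disconnected, and its isolated points are exactly the $m_\omega$. The points of $Q$ whose first coordinate is some $m_\omega$ form an invariant set with closure $M\times[0,3]$. The relatively open components of this closure are the segments $\{m_\omega\}\times[0,3]$. So $g$ permutes these segments, according to some permutation $h$ of $\Omega$. In the same way, $g$ permutes the segments $[0,1]\times\{m_\omega\}$ according to some permutation $h'$. Thus $g(m_\omega,m_{\omega'})=(m_{h\omega},m_{h'\omega'})$. The set $\{(m_\omega,m_\omega):\omega\in\Omega\}$ is invariant, so $h=h'$.

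For each relation $R$ listed in (R1)--(R5), the set $\{(m_\omega,m_{\omega'}):(\omega,\omega')\in R\}$ is invariant. Hence Claim \ref{C:hard} applies to $h$ and yields $\sigma,\gamma,\tau$. The parity of the colors shows that $\tau(J_E)=J_{E'}$. By Claim \ref{C:match}, it only remains to prove that the elements $u^j$ defined by \eqref{E:u} satisfy \eqref{E:c0}.

By Claim \ref{C:affine}(1), the points $\langle m_\omega,\lambda(\omega)\rangle$, for $\omega$ a block element, form an invariant subset of $Q$. There is at most one of them on each vertical segment. Therefore
\[
g\langle m_\omega,\lambda(\omega)\rangle=\langle m_{h\omega},\lambda(h\omega)\rangle .
\]
By Claim \ref{C:affine}(2), the set $N=\{\langle r,0\rangle: r\in D\cap\bigcup_{j\in J}I_j\}$ is invariant as well.

For each pair $(j,l)$, let $\omega\in B_{j,l}$ be the element with $h\omega=(\tau j,l,0,u^j_l,*)$. By \eqref{E:pos} and \eqref{E:u},
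\[
\gamma_l\,\sigma(\pos(\omega))=w^{\tau j}_lu^j_l=\gamma_l\,\sigma(w^j_l).
\]
So $\pos(\omega)=w^j_l$, which means that $\lambda(\omega)=0$. It follows that
\begin{equation}\label{E:final}
g\langle m_\omega,0\rangle=\langle m_{h\omega},\,|u^j_l|/l^2\rangle .
\end{equation}
The distance from $\langle m_\omega,0\rangle$ to $N$ is at most the total length of the intervals belonging to the blocks $B_{j,l'}$ with $l'\geq l$. This tends to $0$ as $(j,l)\to\infty$. Since $g$ is uniformly continuous and $g(N)=N$, the distance from the point \eqref{E:final} to $N$ also tends to $0$. As $N$ lies on the line $t=0$, we obtain \eqref{E:c0}.
\end{proof}

\section{Proof of Lemma \ref{L:fill}}\label{S:fill}

\begin{proof}[Proof of Lemma \ref{L:fill}(1)]
Consider the diffeomorphism $z\mapsto e^{2\pi i\alpha(1-|z|^2)}z$ of $\D$. Its fixed points are $0$ and the points of $\T$. Choose a countable dense invariant subset of the open disc that contains $0$, and blow its points up to circles. By Lemma \ref{L:blow}, we obtain a homeomorphism $\psi$ of a carpet. The circle over $0$, which we call {\bf central}, is rotated by $2\pi\alpha$. Every other peripheral circle, apart from the rim, is moved off itself. The fixed points of $\psi$ are exactly the points of the rim, and the complement of the rim is connected. (The map $\psi$ plays the role of the homeomorphism in \cite[Lemma 3.2]{KP}.)

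Let $Y\subseteq\D$ be a carpet with rim $\T$. Choose a patch $Z$ of $Y$, and pairwise disjoint patches $Z_1,Z_2,\dots$ inside $Z$. By Theorem \ref{T:why}(3), each $Z_i$ carries a copy of $\psi$ that fixes its rim. Let $d_n$ act by these copies on $Z_1,\dots,Z_n$, and as the identity elsewhere. Then (F1) holds, and so does the assertion about rotations. By Lemma \ref{L:annulus}, every orientation-preserving homeomorphism of $\T$ extends to a homeomorphism of $Y$ that is the identity on $Z$. This gives (F2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:fill}(2)]
The Menger curve contains a simple closed curve that is a $Z$-set, and every homeomorphism between $Z$-sets extends to a homeomorphism of the Menger curve \cite{Bes}. Fix such a simple closed curve.

Take the filling $Y$ from part (1). Let $\mathcal C$ be the family of its peripheral circles other than $\T$ and the central circles of the $Z_i$. Every nonempty open subset of $Y$ contains a member of $\mathcal C$. To each $C\in\mathcal C$ attach a Menger curve $M_C$ along the chosen curve, so that the $M_C$ form a null family. Call the resulting continuum $Y^+$. The set $Y^+\setminus\T$ is connected and dense in it.

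A homeomorphism of $Y$ that permutes $\mathcal C$ extends to $Y^+$, one $M_C$ at a time. The extension is continuous because the family is null. We take it to be the identity on $M_C$ whenever $C$ is fixed pointwise. Extend the $d_n$ in this way. The set of moved points still has $n$ components, since the $M_C$ attached inside $Z_1,\dots,Z_n$ are moved off themselves and the others are fixed pointwise. The homeomorphisms used for (F2) extend to maps that are the identity on $Z$ and on everything attached to $Z$. So $Y^+$ is a filling.

The continuum $P[Y^+]$ consists of the carpet $P[Y]$ and a null family of disjoint Menger curves, attached along peripheral circles, whose union is dense. It is one-dimensional by the countable closed sum theorem. Each of its nonempty open subsets contains a nonempty open subset of a Menger curve, and so is not planar.

It remains to verify (LC), which is clear at points outside $P[Y]$. Let $x\in P[Y]$, and take a small connected open neighborhood $U$ of $x$ in $P[Y]$. Add to $U$ all the attached Menger curves that meet $U$ and do not contain $x$. These are small if $U$ is small enough. If $x$ lies on an attached Menger curve, also add a small connected open neighborhood of $x$ in that curve. This neighborhood meets $U\setminus\{x\}$ along the attaching circle. We obtain a small neighborhood of $x$ in $P[Y^+]$. It stays connected when $x$ is removed, because neither the carpet nor the Menger curve has local cut points. By Anderson's theorem \cite[Theorem XII]{And}, $P[Y^+]$ is the Menger curve.
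\end{proof}

\end{document}
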